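\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\vol{\operatorname{vol}}

\begin{document}
\title[Additive energies in discrete cubes]{A short proof of Shao's bounds for additive energies in discrete cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_n$ be the least exponent such that every set $A \subset \{0,1,\dots,n-1\}^d$, in every dimension $d$, has additive energy at most $|A|^{t_n}$. Shao proved that
\[ 3-(1+o_{n\to\infty}(1))\log_n\frac{3\sqrt3}{4} \le t_n \le 3-\log_n(1+c) \]
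for an absolute constant $c>0$. We give short, self-contained proofs of both bounds, with $c=1/20$. The upper bound uses only the ordering of the integers, the AM--GM inequality and H\"older's inequality. The lower bound comes from the near-orthogonality of three random vectors in high dimension.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{additive quadruple} in a finite set $A\subset\Z^d$ is a solution $(x,y,z,w)\in A^4$ of $x+w=y+z$. The number of these quadruples is the \emph{additive energy} $E(A)$. Any three entries determine the fourth, so $E(A)\le|A|^3$. This note concerns how far the exponent $3$ can be lowered when $A$ is confined to a cube of given side length.

Throughout, $n\ge2$ is an integer and $I=\{0,1,\dots,n-1\}$. Let $t_n$ be the least $t$ for which $E(A)\le|A|^t$ whenever $d\ge1$ and $A\subset I^d$. Testing with $A=I$ shows that
\begin{equation}\label{eq:trivial}
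\log_n\frac{2n^3+n}{3}=\log_nE(I)\le t_n\le3.
\end{equation}
The lower bound here is an equality for $n=2$, by a theorem of Kane and Tao \cite{KT}, but not for $n=3$, as de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM} showed. Our purpose is to give a simple proof of the following result of Shao \cite[Theorem 1.1]{Shao}.

\begin{theorem}[Shao]\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n\ge2$,
\[ 3-(1+o_{n\to\infty}(1))\log_n\frac{3\sqrt3}{4}\le t_n\le3-\log_n(1+c). \]
\end{theorem}

We obtain the upper bound in the explicit form $t_n\le3-1/(20\log n)$, where $\log$ is the natural logarithm, so one may take $c=1/20$. We also give a direct proof of the companion result \cite[Theorem 1.2]{Shao}.

\begin{theorem}[Shao]\label{thm:strict}
The lower bound for $t_n$ in \eqref{eq:trivial} is strict for every $n\ge3$.
\end{theorem}

The proofs in \cite{Shao} start from an equivalence, due to \cite{DGIM}, between energy bounds in $I^d$ and Fourier inequalities on $I$. The lower bound is then obtained by truncating and discretizing a Gaussian. The upper bound rests on an inverse theorem for Young's inequality \cite{CC,ET,Fournier}, proved in \cite{Shao} from a Balog--Szemer\'edi--Gowers type theorem and Kneser's theorem, together with a separate analysis of functions close to a point mass.

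Since then, Beker, Crmari\'c and Kova\v{c} \cite{BCK} have extended Theorem \ref{thm:main} to Gowers norms. They shorten the Gaussian computation and take Shao's upper bound as an input. Long \cite{Long} has shown that lattice balls attain the lower bound. Shao and Sun \cite{SS} have proved that the lower bound is asymptotically sharp, using the Babenko--Beckner inequality, a rearrangement theorem, a compactness argument and, again, the analysis near a point mass. We do not recover their sharp constant in the upper bound. Our proof of Theorem \ref{thm:main}, however, needs none of these tools, and it uses only the easy direction of the equivalence in \cite{DGIM}.

Section \ref{sec:outline} proves that easy direction and explains the two main ideas. Sections \ref{sec:lower} and \ref{sec:upper} contain the two halves of Theorem \ref{thm:main}, and Section \ref{sec:strict} contains the proof of Theorem \ref{thm:strict}.

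\section{Proof outline}\label{sec:outline}

Let $p=(p_x)_{x\in I}$ be a probability vector, meaning that $p_x\ge0$ and $\sum_xp_x=1$. For $t\in[2,3]$ put
\[ N(t)=\sum_{\substack{x+w=y+z\\ x,y,z,w\text{ not all equal}}}(p_xp_yp_zp_w)^{t/4},
\qquad D(t)=1-\sum_xp_x^t, \]
where all indices run over $I$. Both quantities are non-negative. The following reduction is the slicing induction of \cite{KT} and \cite{DGIM}; see also \cite[Proposition 2]{BCK}.

\begin{proposition}\label{prop:slice}
Let $t\in[2,3]$. If $N(t)\le D(t)$ for every probability vector on $I$, then $t_n\le t$.
\end{proposition}

\begin{proof}
We prove that $E(A)\le|A|^t$ for non-empty $A\subset I^d$ by induction on $d$. When $d=0$ the set $A$ is a single point, and there is nothing to prove. For $d\ge1$ and $x\in I$ let
\[ A_x=\{a\in I^{d-1}:(a,x)\in A\},\qquad p_x=\frac{|A_x|}{|A|},\qquad
F_x(\theta)=\sum_{a\in A_x}e^{2\pi i\,a\cdot\theta}. \]
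Integrating over $\theta\in[0,1]^{d-1}$, we have $\int|F_x|^4=E(A_x)\le|A|^tp_x^t$ by orthogonality and the induction hypothesis. Orthogonality and H\"older's inequality now give
\[ E(A)=\sum_{x+w=y+z}\int F_xF_w\overline{F_yF_z}
\le|A|^t\sum_{x+w=y+z}(p_xp_yp_zp_w)^{t/4}. \]
The last sum equals $N(t)+1-D(t)$, which is at most $1$.
\end{proof}

\subsection{Lower bound for $t_n$}

Let $B$ be the closed Euclidean unit ball in $\R^d$, and let $A_R=\Z^d\cap RB$. The lower bound follows from this estimate.

\begin{proposition}\label{prop:lower}
Let $0<r<1/\sqrt3$. If $d$ is large enough in terms of $r$, and $R$ is large enough in terms of $r$ and $d$, then $E(A_R)\ge\frac12(4r^3)^d|A_R|^3$.
\end{proposition}

Lattice balls were proposed as examples in \cite[Section 2.3]{Shao}, on the basis of a computation of Mazur, and Proposition \ref{prop:lower} is contained in Long's more precise results. Long integrates over Gram matrices and maximizes a determinant, finding that the optimum corresponds to a regular tetrahedron \cite[Section 2]{Long}. We replace that calculation by writing down the additive quadruples
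\[ (u_1+u_2+u_3,\ \ u_1+u_2-u_3,\ \ u_1-u_2+u_3,\ \ u_1-u_2-u_3). \]
Three typical vectors in $rB$ are almost orthogonal, so these four points lie in $B$ when $3r^2<1$. The factor $4^d$ is the determinant of this parametrization.

\subsection{Upper bound for $t_n$}

By Proposition \ref{prop:slice}, the upper bound is a consequence of the following inequality.

\begin{proposition}\label{prop:upper}
Let $t=3-1/(20\log n)$. Then $N(t)\le D(t)$ for every probability vector on $I$.
\end{proposition}

We prove it by interpolating between the two estimates
\[ N(2)\le nD(2)\qquad\text{and}\qquad N(3)\le\frac{17}{18}D(3). \]
Without the factor $17/18$, the second one is a case of Young's inequality, and a standard proof bounds $(p_xp_yp_zp_w)^{3/4}$ by the average of the four triple products. To do better, note that three distinct integers can be completed to an additive quadruple in three ways, up to symmetry. In two of them the new point is the smallest or the largest of the four, and in only one is it in the middle. It therefore pays to weight the four triple products unequally.

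Since the constant quadruples have been moved from $N$ into $D$, both sides of each estimate vanish at a point mass. This is what allows a uniform saving, with no separate treatment of concentrated $p$.

\subsection{A question}

We have not tried to optimize the constant $17/18$.

\begin{question}
Does $N(3)\le K^{-1}D(3)$ always hold with $K=3\sqrt3/4$?
\end{question}

If so, the interpolation in Section \ref{sec:upper} would give $t_n\le3-\log K/\log(Kn)$ for every $n\ge2$, and hence another proof of the asymptotic formula for $t_n$ in \cite{SS}.

\section{Lower bound for $t_n$}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Consider the bounded convex set
\[ \Omega=\{(x,y,z)\in B^3:y+z-x\in B\}\subset\R^{3d}. \]
The quantities $|A_R|$ and $E(A_R)$ count the lattice points in $RB$ and $R\Omega$, respectively. So for fixed $d$, convergence of Riemann sums gives
\begin{equation}\label{eq:count}
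|A_R|\sim\vol(B)R^d,\qquad E(A_R)\sim\vol(\Omega)R^{3d}\qquad(R\to\infty).
\end{equation}
It is therefore enough to show that $\vol(\Omega)\ge\frac34(4r^3)^d\vol(B)^3$ for large $d$.

Put $\delta=(1-3r^2)/6>0$ and suppose that $d\ge12/\delta^2$. Choose $u_1,u_2,u_3$ independently and uniformly from $rB$. By rotation invariance, for $i\ne j$ we have
\[ \Ex(u_i\cdot u_j)^2=\frac1d\,\Ex|u_i|^2\,\Ex|u_j|^2\le\frac1d. \]
By Markov's inequality, with probability at least $1-3/(d\delta^2)\ge3/4$ all three of these inner products have absolute value at most $\delta$. In that event
\[ |u_1\pm u_2\pm u_3|^2\le3r^2+6\delta=1 \]
for every choice of signs, and so the point
\[ (x,y,z)=(u_1+u_2+u_3,\ u_1+u_2-u_3,\ u_1-u_2+u_3) \]
lies in $\Omega$, because $y+z-x=u_1-u_2-u_3$. The linear map $(u_1,u_2,u_3)\mapsto(x,y,z)$ multiplies volumes by $4^d$. Hence $\vol(\Omega)\ge\frac34\cdot4^d\vol(rB)^3$, as required.
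\end{proof}

To deduce the lower bound in Theorem \ref{thm:main}, fix $r$ and $d$ as in Proposition \ref{prop:lower} and take $R=\lfloor(n-1)/2\rfloor$. A translate of $A_R$ lies in $I^d$, so for large $n$ we have
\[ (3-t_n)\log|A_R|\le\log\frac{|A_R|^3}{E(A_R)}\le d\log\frac1{4r^3}+\log2. \]
Since $\log|A_R|\sim d\log n$ by \eqref{eq:count}, it follows that
\[ \limsup_{n\to\infty}\,(3-t_n)\log n\le\log\frac1{4r^3}+\frac{\log2}{d}. \]
Letting $d\to\infty$ and then $r\to1/\sqrt3$ shows that the left side is at most $\log(3\sqrt3/4)$, which is the claimed bound.

\section{Upper bound for $t_n$}\label{sec:upper}

Fix a probability vector $p$ on $I$, and set $p_x=0$ for integers $x\notin I$.

\subsection{The exponents $2$ and $3$}

Every additive quadruple in $\Z$ is uniquely of the form $(x,x+h,x+k,x+h+k)$. The sum $\sum_{x\in\Z}(p_xp_{x+h}p_{x+k}p_{x+h+k})^{t/4}$ is unchanged when $h$ or $k$ changes sign, as one sees by translating $x$. Separating the terms in which exactly one of $h,k$ is zero from those in which neither is, we get
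\begin{equation}\label{eq:order}
N(t)=4\sum_{a<b}(p_ap_b)^{t/2}+4\sum_{Q}(p_xp_yp_zp_w)^{t/4},
\end{equation}
where the second sum runs over
\[ Q=\{(x,y,z,w)\in I^4:\ x+w=y+z,\ \ x<y<w,\ \ x<z<w\}. \]
Note that $y=z$ is allowed in $Q$.

\begin{lemma}\label{lem:two}
We have $N(2)\le nD(2)$.
\end{lemma}

\begin{proof}
Apply $4(p_xp_yp_zp_w)^{1/2}\le2p_xp_y+2p_zp_w$ in \eqref{eq:order}. A pair $a<b$ in $I$ occurs as $(x,y)$ in at most $n-1-b$ elements of $Q$ (choose $w>b$), and as $(z,w)$ in at most $a$ elements of $Q$ (choose $x<a$). This makes at most $n-2$ occurrences in all, so
\[ N(2)\le\bigl(4+2(n-2)\bigr)\sum_{a<b}p_ap_b=nD(2). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:three}
We have $N(3)\le\frac{17}{18}D(3)$.
\end{lemma}

\begin{proof}
Let
\[ \sigma=\sum_{a<b}(p_a^2p_b+p_ap_b^2),\qquad\tau=\sum_{a<b<c}p_ap_bp_c. \]
Expanding $(\sum_ap_a)^3=1$ shows that $D(3)=3\sigma+6\tau$. By the AM--GM inequality we have $4\sum_{a<b}(p_ap_b)^{3/2}\le2\sigma$, and also
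\[ 4(p_xp_yp_zp_w)^{3/4}\le\frac23\,p_xp_yp_z+\frac23\,p_yp_zp_w+\frac32\,p_xp_yp_w+\frac32\,p_xp_zp_w. \]
We sum the latter over $Q$. As any three entries of a quadruple determine the fourth,
\begin{align*}
\sum_Q(p_xp_yp_z+p_yp_zp_w)&\le\sum_{x<\min(y,z)}p_xp_yp_z+\sum_{\max(y,z)<w}p_yp_zp_w=\sigma+4\tau,\\
\sum_Q(p_xp_yp_w+p_xp_zp_w)&\le\sum_{x<y<w}p_xp_yp_w+\sum_{x<z<w}p_xp_zp_w=2\tau.
\end{align*}
In the first line, $\sigma$ collects the terms with $y=z$ and $4\tau$ those with $y\ne z$. Thus \eqref{eq:order} gives
\[ N(3)\le2\sigma+\frac23(\sigma+4\tau)+3\tau=\frac83\sigma+\frac{17}3\tau\le\frac{17}{18}(3\sigma+6\tau). \qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Let $\eps=1/(20\log n)$, so that $t=3(1-\eps)+2\eps$. Since $\eps\le1/10$ and $\log(18/17)\ge1/18$, we have
\[ (1-\eps)\log\frac{18}{17}\ge\frac1{20}=\eps\log n,
\qquad\text{that is,}\qquad\Bigl(\frac{17}{18}\Bigr)^{1-\eps}n^\eps\le1. \]
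Hence H\"older's inequality and Lemmas \ref{lem:two} and \ref{lem:three} give
\[ N(t)\le N(3)^{1-\eps}N(2)^\eps\le D(3)^{1-\eps}D(2)^\eps. \]
Each $p_x^s$ is a convex function of $s\in[2,3]$, so $D$ is concave. Together with the weighted AM--GM inequality, this yields
\[ D(3)^{1-\eps}D(2)^\eps\le(1-\eps)D(3)+\eps D(2)\le D(t). \]
This proves Proposition \ref{prop:upper}. By Proposition \ref{prop:slice}, for every $n\ge2$ we have
\[ t_n\le3-\frac1{20\log n}\le3-\log_n\Bigl(1+\frac1{20}\Bigr), \]
and the proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:strict}}\label{sec:strict}

Let $n\ge3$ and $t=\log_nE(I)$. The additive quadruples in $I$ with $x=0$ correspond to the $\binom{n+1}2$ pairs $y,z\ge0$ with $y+z\le n-1$. By symmetry, each entry of a uniformly random additive quadruple in $I$ is zero with probability
\[ \mu=\frac{\binom{n+1}2}{E(I)}=\frac{3(n+1)}{4n^2+2}<\frac1n, \]
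where the inequality is equivalent to $(n-1)(n-2)>0$. Fix $\alpha\in(\mu,1/n)$, let $A$ be the set of points of $I^d$ with at most $\alpha d$ zero coordinates, and let $d\to\infty$.

Since $\alpha<1/n$, the weak law of large numbers gives $|A|=o(n^d)$, and so $|A|^t=o(n^{td})$. On the other hand, a uniformly random additive quadruple in $I^d$ consists of $d$ independent uniformly random additive quadruples in $I$, one for each coordinate. Since $\alpha>\mu$, the same law shows that all four of its entries lie in $A$ with probability $1-o(1)$. Therefore
\[ E(A)=(1-o(1))E(I)^d=(1-o(1))n^{td}. \]
For large $d$ this exceeds $|A|^t$, and hence $t_n>t$. \qed

\end{document}
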